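\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ent}{{\mathbb H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ap}{\mathscr{AP}}
\newcommand{\apn}{\mathscr{AP}_{\mathfrak{C}_n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\def\emptyset{\varnothing}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\title[Exact thresholds for random sampling]{Exact Thresholds for the Random Sampling of Almost Periodic Functions and Chirps}
\author{Claude}
\date{Autonomous unpublished manuscript}

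\begin{document}

\begin{abstract}
Choose $\ell_k$ random points in each term of a sequence of real intervals
$I_k$, where $I_k$ has length $b_k\to\infty$ and reaches distance $t_k$ from
the origin. Ferri, Galindo and G\'omez proved that the resulting set almost
surely determines the uniform limits of linear combinations of chirps of
degree at most $n$ if $\ell_k\neq O(\log t_k)$. We show that for $n\geq2$ the
necessary and sufficient condition is $\sum_{t_k\leq T}\ell_k\neq O(\log T)$,
and we extend this criterion to all intervals whose lengths are bounded below.
For almost periodic functions, and $\ell_k\to\infty$, the necessary and
sufficient condition is $\sum_{b_k\leq T}\ell_k\neq O(\log T)$, wherever the
intervals lie. For arbitrary $\ell_k$ and intervals of integers, we prove that
the random set is almost surely a Sidon set or almost surely dense in the Bohr
group, according to a deterministic criterion involving additive dimension.
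We also close the gap between the density and non-density theorems of Kahane
and Katznelson for all polynomially decaying selection probabilities.
\end{abstract}

\maketitle

\section{Introduction}

The values of an almost periodic function on a set $\Lambda$ determine the
function as soon as $\Lambda$ is dense in the Bohr topology. Random
selection is the easiest way of producing sparse sets of this kind, and one
would like to know exactly how many random points it takes. The same question
arises when characters are replaced by \emph{chirps} $e^{2\pi ip(x)}$, with
$p$ a real polynomial of degree at most $n$.

Collet \cite{coll} and Carlen and Vilela Mendes \cite{carl} studied
random samples of positive density. Far sparser Bohr-dense sets of integers
go back to Katznelson \cite{katz}. Ferri, Galindo and G\'omez \cite{fgg}
extended his method to $\R$ and to chirps. They choose $\ell_k$ points in an
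interval $I_k\subseteq[-t_k,t_k]$ of length $b_k$ and, for long intervals,
obtain a set of uniqueness almost surely when $\ell_k\neq O(\log t_k)$
\cite[Theorems 4.2--4.4]{fgg}. In a second model, each $m\in\N$ is selected
independently with probability $1-e^{-w_m}$. Bourgain's theorem on uniform
distribution (\cite[Proposition 8.2]{bour}, see \cite[Theorem 1.10]{lqr})
gives Bohr density if $(w_m)$ decreases and
$\sum_{m\leq T}w_m/\log T\to\infty$. Kahane and Katznelson \cite{kk1,kk2}
proved that this random set is dense if $mw_m\to\infty$, and that it is a
non-dense Sidon set if $mw_m=O(1)$.

Here we replace these conditions by necessary and sufficient ones. Suppose
that $b_k\to\infty$. For chirps of degree $n\geq2$ on $\R$, the exact
condition turns out to be
\begin{equation}\label{eq:t}
\sum_{k\colon t_k\leq T}\ell_k\neq O(\log T).
\end{equation}
In particular, no single interval has to receive many points. If we only
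assume that $\inf b_k>0$, the exact condition is that \eqref{eq:t} hold for
the intervals that meet any given nonempty open set of the topology induced
by the chirps. This is Theorem \ref{main}. It also covers $n=1$ and the group
$\Z$, provided $b_k$ exceeds a fixed positive power of $t_k$. Its counterpart
in the model of Kahane and Katznelson, Theorem \ref{selectors}, decides Bohr
density whenever $w_m=O(m^{-\gamma})$ for some $\gamma>0$, with no regularity
assumption, and for every nonincreasing sequence $(w_m)$.

Almost periodic functions behave differently on intervals that are short
compared to their distance from the origin. When $b_k\to\infty$ and
$\ell_k\to\infty$, we prove in Theorem \ref{lengths} that the exact condition
for Bohr density, in $\R$ or in $\Z$, is
\begin{equation}\label{eq:b}
\sum_{k\colon b_k\leq T}\ell_k\neq O(\log T).
\end{equation}
The positions of the intervals play no part in it. This comes from a result
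that assumes nothing on $(\ell_k)$, in which $\log T$ is replaced by the
additive dimension of a finite union of the $I_k$'s. If the number of points
chosen in such a union can be an arbitrarily large multiple of its dimension,
the random set is almost surely Bohr-dense (Theorem \ref{dense}). Otherwise
its integer parts almost surely form a Sidon set (Theorem \ref{sidon}).

We do not prove that the second alternative always excludes density.
Theorem \ref{equiv} shows that, in $\Z$, this assertion is equivalent to the
statement that no Sidon set is Bohr-dense, which is an old open problem, see
\cite{rams,kk1,ygkb}.

Several of our tools are borrowed. The net argument of Proposition
\ref{suff} is the one used in \cite{katz,kk1,fgg}. Section \ref{sec:kron}
takes from \cite{kk1} the ideas of splitting the random set into sparser ones
and of integrating a product of triangle functions. Where Kahane and
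Katznelson estimate a martingale for $w_m=\alpha/m$, we count linear relations
by their last term, in the manner of \cite[Lemma 2.1]{lqr}. This needs only a
bound on concentration functions, and so it applies to irregular
distributions and to powers of the random points.

\subsection{Notation and terminology}

Throughout, $G$ is $\R$ or $\Z$, and $\lambda$ is Lebesgue or counting measure
accordingly. An \emph{interval} is a set $[a,a']\cap G$ of positive measure.
For $y\in\R^d$, $\|y\|$ denotes the largest distance from a coordinate of $y$
to $\Z$. For $A\subseteq\R$ we put $\floor A=\{\floor x\colon x\in A\}$. If
$N$ is nondecreasing, with values in $[0,\infty]$, then $N(T)\neq O(\log T)$
means that $\limsup_{T\to\infty}N(T)/\log T=\infty$.

As in \cite{fgg}, $\mathfrak C_n$ is the set of chirps of degree at most
$n\geq1$, and $\apn(G)$ is the uniform closure of its linear span. A set
$\Lambda\subseteq G$ is a \emph{set of uniqueness} for $\apn(G)$ if no nonzero
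member of this space vanishes on $\Lambda$. Let $\tau_n$ be the coarsest
topology on $G$ that makes all members of $\mathfrak C_n$ continuous. It is
Hausdorff, and $\tau_1$ is the Bohr topology. For a tuple
$\bp=(p_1,\dots,p_d)$ of real polynomials of degree at most $n$ we write
\[
B(\bp,\vep)=\{x\in G\colon\|\bp(x)\|<\vep\}.
\]
These sets are $\tau_n$-open, and those with $\bp(x_0)\in\Z^d$ form a base of
neighbourhoods of $x_0$. A set is \emph{Bohr-dense} if it is $\tau_1$-dense,
that is, dense in the Bohr compactification of $G$.

\begin{definition}\label{scheme}
A \emph{sampling scheme} is a sequence $(I_k,\ell_k)_{k\in\N}$ of intervals of
$G$, which may overlap, and positive integers. We put $b_k=\lambda(I_k)$ and
$t_k=\max(2,\max_{x\in I_k}|x|)$. The \emph{random set} $\Lambda$ of the
scheme is obtained by choosing $\ell_k$ uniformly distributed points in each
$I_k$, all choices being independent.
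\end{definition}

We index the chosen points as $(X_j)_{j\in J}$, and write $I_j$, $b_j$, $t_j$
for the data of the interval in which $X_j$ is chosen. Thus $I_k$ corresponds
to $\ell_k$ indices $j\in J$.

\section{Open sets and intervals}\label{sec:open}

We begin by restating uniqueness in topological terms.

\begin{proposition}\label{uniq}
A set $\Lambda\subseteq G$ is a set of uniqueness for $\apn(G)$ if and only if
it is $\tau_n$-dense.
\end{proposition}
\begin{proof}
Members of $\apn(G)$ are $\tau_n$-continuous, so dense sets are sets of
uniqueness. If $\Lambda$ misses a nonempty set $B(\bp,\vep)$, then
$\max(0,\vep-\|\bp(x)\|)$ is a nonzero function vanishing on $\Lambda$. It
belongs to $\apn(G)$ by the Stone--Weierstrass theorem on $(\R/\Z)^d$.
\end{proof}

We use the following classical theorem, see \cite[Chapter 1]{furs}: if $\bq$
is a tuple of real polynomials with $\bq(0)=0$ and $\vep>0$, then
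$\{m\in\Z\colon\|\bq(m)\|<\vep\}$ meets every sufficiently long interval.

\begin{lemma}\label{rec}
Let $\bp$ be a $d$-tuple of polynomials of degree at most $n$, and let
$\vep>0$.
\begin{enumerate}
\item If $B(\bp,\vep)\neq\emptyset$, then it meets every sufficiently long
interval.
\item There is $c=c(n,d,\vep)>0$ such that every interval $I$ that meets
$B(\bp,\vep)$ satisfies $\lambda(I\cap B(\bp,2\vep))\geq c\lambda(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $x\in B(\bp,\vep)$ and apply the theorem just quoted to
$\bq(m)=\bp(x+m)-\bp(x)$ and $\vep-\|\bp(x)\|$.

For (2) we use a Varnavides-type averaging argument. The coefficients modulo 1
of the tuples $\bq$ with $\bq(0)=0$ range over the compact space
$(\R/\Z)^{nd}$. Hence there is $L=L(n,d,\vep)\in\N$ such that each of these
tuples satisfies $\|\bq(m)\|<\vep$ for some $m\in\{1,\dots,L\}$. Let
$x\in I\cap B(\bp,\vep)$. By symmetry we may assume that the part of $I$ to
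the right of $x$, say $x+([0,h]\cap G)$ with $h\in G$, has measure at least
$\lambda(I)/2$. Put
\[
E=\{u\in[0,h]\cap G\colon\|\bp(x+u)-\bp(x)\|<\vep\}.
\]
For each $u\in[0,h/L]\cap G$, the tuple $\bq(m)=\bp(x+mu)-\bp(x)$ provides
$m\in\{1,\dots,L\}$ with $mu\in E$. Since
$\lambda\{u\in G\colon mu\in E\}\leq\lambda(E)$ for each $m$, we get
\[
L\lambda(E)\geq\lambda([0,h/L]\cap G)\geq\frac{\lambda(I)}{2L}.
\]
As $x+E\subseteq I\cap B(\bp,2\vep)$, we can take $c=1/(2L^2)$.
\end{proof}

The next criterion serves for both random models. The values of $T$ at which
its hypothesis is witnessed may depend on the open set.

\begin{proposition}\label{suff}
Let $\Lambda$ be a random subset of $G$ and let $\nu$ be a Borel measure on
$G$ with $\P(\Lambda\cap A=\emptyset)\leq e^{-\nu(A)}$ for all Borel sets
$A$. If $\nu(U\cap[-T,T])\neq O(\log T)$ for every nonempty $\tau_n$-open set
$U$, then $\Lambda$ is almost surely $\tau_n$-dense.
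\end{proposition}
\begin{proof}
Fix $d,R\in\N$ and a rational $\vep>0$, and consider the $d$-tuples $\bp$ with
coefficients in $[-R,R]$. For an integer $T\geq2$, round all coefficients to
multiples of $\vep/((n+1)T^n)$. This changes each polynomial by at most $\vep$
on $[-T,T]$, and produces a set $\mathcal N_T$ of at most $T^D$ tuples, with
$D$ independent of $T$.

The probability that $\Lambda$ misses some set $B(\bq,2\vep)\cap[-T,T]$,
$\bq\in\mathcal N_T$, whose $\nu$-measure is at least $(D+2)\log T$, is at
most $T^{-2}$. By the Borel--Cantelli Lemma, almost surely this happens for
only finitely many $T$, simultaneously for all $d$, $R$ and $\vep$.

Assume that this is so, and let $U\neq\emptyset$ be open. Choose $\bp$ and a
rational $\vep$ with $B(\bp,\vep)\neq\emptyset$ and $B(\bp,3\vep)\subseteq U$.
There are arbitrarily large integers $T$ with
$\nu(B(\bp,\vep)\cap[-T,T])\geq(D+2)\log T$. If $\bq\in\mathcal N_T$ is the
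rounding of $\bp$, then
\[
B(\bp,\vep)\cap[-T,T]\subseteq B(\bq,2\vep)\cap[-T,T]\subseteq U.
\]
Therefore $\Lambda$ meets $U$.
\end{proof}

\section{Random Kronecker families}\label{sec:kron}

Our obstruction to density is an interpolation property, see \cite{grha} for
background. The constant $1/8$ below could be replaced by any smaller one.

\begin{definition}
A countable family $(y_j)$ of real numbers is \emph{Kronecker} if for every
family $(\theta_j)$ of real numbers there is $\xi\in[-1,1]$ with
$\|\xi y_j-\theta_j\|\leq1/8$ for all $j$. It is \emph{piecewise Kronecker}
if, after finitely many terms are removed, it splits into finitely many
Kronecker families.
\end{definition}

\begin{lemma}\label{nowhere}
Let $(x_j)$ be a family in $G$. If $(x_j^r)$ is piecewise Kronecker for some
$r\in\{1,\dots,n\}$, then the set of the $x_j$'s is nowhere dense in
$(G,\tau_n)$.
\end{lemma}
\begin{proof}
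Nonempty open sets are infinite by Lemma \ref{rec}, so finite sets are nowhere
dense. It is then enough to consider the set $E$ given by one Kronecker
piece. For $x\in E$, prescribe $\theta=0$ at $x$ and $\theta=1/2$ elsewhere.
We obtain an open set $V_x=\{y\in G\colon\|\xi y^r\|<1/4\}$ with
$V_x\cap E=\{x\}$. If a nonempty open set $U$ were contained in the closure of
$E$, we could take $x\in U\cap E$, and $(U\cap V_x)\setminus\{x\}$ would be a
nonempty open subset of $U$ that misses $E$. This is impossible.
\end{proof}

We now introduce the functions
\[
K(y)=\int_{-1}^1(1-|\xi|)e^{2\pi i\xi y}\,d\xi
=\Bigl(\frac{\sin\pi y}{\pi y}\Bigr)^2,\qquad
\phi(x)=8\max(0,1-8\|x\|).
\]
The Fourier coefficients of $\phi$ are $\widehat\phi(m)=K(m/8)\geq0$. Thus
$\widehat\phi(0)=1$ and $\sum_{m\in\Z}\widehat\phi(m)=\phi(0)=8$.

\begin{lemma}\label{W}
For a countable family $y=(y_j)$ of real numbers, let
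\[
W(y)=\sum_{v\neq0}K\Bigl(\sum_jv_jy_j\Bigr)\prod_j\widehat\phi(v_j),
\]
where $v$ runs over the finitely supported families of integers. If $W(y)<1$,
then $y$ is Kronecker.
\end{lemma}
\begin{proof}
Given $(\theta_j)$ and a finite set $F$ of indices, expand each factor in its
Fourier series to obtain
\[
\int_{-1}^1(1-|\xi|)\prod_{j\in F}\phi(\xi y_j-\theta_j)\,d\xi\geq1-W(y)>0.
\]
Hence some $\xi\in[-1,1]$ satisfies the required inequalities for all
$j\in F$. Compactness of $[-1,1]$ finishes the proof.
\end{proof}

For a real random variable $Y$, let $Q(Y)=\sup_{y}\P(y\leq Y<y+1)$.

\begin{proposition}\label{kron}
Let $(Y_j)$ be independent real random variables, and let $(s_j)$ be positive
numbers with $|\{j\colon s_j\leq T\}|=O(\log T)$. If
$Q(Y_j)\leq Cs_j^{-\gamma}$ for some constants $C,\gamma>0$, then $(Y_j)$ is
almost surely piecewise Kronecker.
\end{proposition}
\begin{proof}
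We may assume that the family is infinite and is enumerated so that $(s_j)$ is
nondecreasing. Then $s_j$ grows at least exponentially, so $Q(Y_j)$ decays at
least exponentially. After splitting the indices into residue classes to a
large modulus and renumbering each class, we may assume that
$Q(Y_j)\leq C'16^{-j}$.

For an integer $v\neq0$ and $z\in\R$ we have
$K(vY_j+z)\leq\min(1,|Y_j+z/v|^{-2})$, whence
\[
\E K(vY_j+z)\leq2\Bigl(1+\sum_{m\geq1}m^{-2}\Bigr)Q(Y_j)\leq6Q(Y_j).
\]
Let $W_M=W((Y_j)_{j\geq M})$. Group its terms according to the last index $j$
with $v_j\neq0$, and condition on the earlier variables. The weights
$\prod_i\widehat\phi(v_i)$ in that group add up to at most $8^j$, so
\[
\E W_M\leq\sum_{j\geq M}8^j\cdot6C'16^{-j}\longrightarrow0.
\]
Almost surely, then, $W_M<1$ for some $M$, and Lemma \ref{W} applies.
\end{proof}

For a sequence $w=(w_m)_{m\in\N}$ of nonnegative numbers, let $\Lambda_w$ be
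the random set that contains each $m\in\N$ independently with probability
$1-e^{-w_m}$.

\begin{proposition}\label{kronw}
If $w_m=O(m^{-\gamma})$ for some $\gamma>0$ and
$\sum_{m\leq T}w_m=O(\log T)$, then $\Lambda_w$ is almost surely piecewise
Kronecker.
\end{proposition}
\begin{proof}
Choose $C$ with $w_m\leq Cm^{-\gamma}$ and $\sum_{m\leq T}w_m\leq C\log T$ for
$T\geq2$, and fix an integer $r>7C/\gamma$. The set $\Lambda_w$ can be realized
as the union of $r$ independent copies of $\Lambda_{w/r}$, so it suffices to
treat the latter. Let $W_M=W(\Lambda_{w/r}\cap(2^M,\infty))$. Since $K$
vanishes at the nonzero integers,
\[
\E W_M\leq\sum_v\ \prod_{m\colon v_m\neq0}\widehat\phi(v_m)\frac{w_m}{r},
\]
where $v\neq0$ has finite support in $(2^M,\infty)$ and $\sum_mv_mm=0$.

The largest element of the support of $v$ is determined by its coefficient
and by the remaining part of $v$. The terms for which this element lies in
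$(2^{i-1},2^i]$ therefore contribute at most
\[
7C2^{-\gamma(i-1)}\prod_{m\leq2^i}\Bigl(1+\frac{7w_m}{r}\Bigr)
\leq7C2^{-\gamma(i-1)}2^{7Ci/r}.
\]
This is summable in $i$. Hence $\E W_M\to0$, and we conclude as before.
\end{proof}

\section{Random sets of uniqueness}\label{sec:main}

The estimates of the two preceding sections meet at the same threshold. For a
sampling scheme and a set $U\subseteq G$, define
\[
N_U(T)=\sum\{\ell_k\colon t_k\leq T,\ I_k\cap U\neq\emptyset\}.
\]

\begin{definition}
A family of intervals $I_k$ is \emph{$n$-admissible} if there are
$c,\gamma>0$ such that, for all its members,
\[
b_k\geq c\,t_k^{\gamma+1-n}\quad\text{if }G=\R,\qquad\qquad
b_k\geq c\,t_k^{\gamma}\quad\text{if }G=\Z.
\]
\end{definition}

When $G=\R$ and $n\geq2$, every family with $\inf b_k>0$ is $n$-admissible.

\begin{theorem}\label{main}
Let $\Lambda$ be the random set of a sampling scheme in $G$, and let $n\in\N$.
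\begin{enumerate}
\item If $N_U(T)\neq O(\log T)$ for every nonempty $\tau_n$-open set $U$, then
$\Lambda$ is almost surely a set of uniqueness for $\apn(G)$.
\item Suppose that $N_U(T)=O(\log T)$ for some nonempty $\tau_n$-open set $U$,
and that the intervals meeting $U$ form an $n$-admissible family. Then, almost
surely, $\Lambda\cap U$ is nowhere dense in $(G,\tau_n)$ and $\Lambda$ is not
a set of uniqueness for $\apn(G)$.
\end{enumerate}
In particular, the condition in {\rm(1)} is necessary and sufficient whenever
$G=\R$, $n\geq2$ and $\inf b_k>0$.
\end{theorem}
\begin{proof}
For (1), put $\nu(A)=\sum_{j\in J}\P(X_j\in A)$. Independence gives
$\P(\Lambda\cap A=\emptyset)\leq e^{-\nu(A)}$. Given a nonempty open set $U$,
choose a nonempty $B=B(\bp,\vep)$ with $B(\bp,2\vep)\subseteq U$. By Lemma
\ref{rec}(2), $\nu(U\cap[-T,T])\geq cN_B(T)$ with $c>0$ independent of $T$.
Propositions \ref{suff} and \ref{uniq} now apply.

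For (2), let $J_U=\{j\in J\colon I_j\cap U\neq\emptyset\}$. Then
$\Lambda\cap U\subseteq\{X_j\colon j\in J_U\}$ and
$|\{j\in J_U\colon t_j\leq T\}|=O(\log T)$. We estimate concentration
functions for $j\in J_U$.

If $G=\Z$, put $Y_j=X_j$. Then $Q(Y_j)=1/b_j\leq c^{-1}t_j^{-\gamma}$.

If $G=\R$, put $Y_j=X_j^n$. We may disregard the finitely many $j$ with
$t_j=2$. For every $y$, the set $\{x\in\R\colon y\leq x^n<y+1\}$ has measure
at most $2$. Hence $Q(Y_j)\leq4/t_j$ when $b_j\geq t_j/2$. When $b_j<t_j/2$,
we have $|x|\geq t_j/2$ on $I_j$. The function $x^n$ is then monotone on
$I_j$, with derivative at least $(t_j/2)^{n-1}$ in absolute value, and
\[
Q(Y_j)\leq\frac{(2/t_j)^{n-1}}{b_j}\leq2^{n-1}c^{-1}t_j^{-\gamma}.
\]

In all cases Proposition \ref{kron} applies, with $s_j=t_j$ and exponent
$\min(\gamma,1)$. So $(Y_j)_{j\in J_U}$ is almost surely piecewise Kronecker,
and $\Lambda\cap U$ is nowhere dense by Lemma \ref{nowhere}. In particular
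$\Lambda$ is not dense, and we conclude by Proposition \ref{uniq}.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $b_k\to\infty$. If \eqref{eq:t} holds, then $\Lambda$ is almost
surely a set of uniqueness for $\apn(G)$ for every $n$. If \eqref{eq:t} fails
and the intervals are $n$-admissible, as they always are when $G=\R$ and
$n\geq2$, then $\Lambda$ is almost surely not a set of uniqueness for
$\apn(G)$.
\end{corollary}
\begin{proof}
By Lemma \ref{rec}(1), a nonempty open set $U$ meets all but finitely many of
the intervals. Thus $N_U(T)=N_G(T)+O(1)$.
\end{proof}

For the same reason, Theorem \ref{main}(1) applies if $b_k\to\infty$ and
$\ell_k/\log t_k\to\infty$ along a common subsequence. This recovers
\cite[Theorems 4.2--4.4]{fgg}, whose hypotheses $\limsup b_k=\infty$ and
$\ell_k\neq O(\log t_k)$ have to be understood in that way. Indeed, take $k$
points in $I_{2k}=[2k,2k+\frac14]$ and one point in
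$I_{2k-1}=[4^k,2\cdot4^k]$. Theorem \ref{main}(2), with
$U=\{x\in\R\colon\|x-\frac12\|<\frac14\}$, shows that this set is almost
surely not Bohr-dense.

We turn to the model of Kahane and Katznelson.

\begin{theorem}\label{selectors}
Let $n\in\N$ and let $w$ be a sequence of nonnegative numbers.
\begin{enumerate}
\item If $w_m=O(m^{-\gamma})$ for some $\gamma>0$, then $\Lambda_w$ is almost
surely $\tau_n$-dense in $\Z$ if and only if
$\sum_{m\in U\cap[1,T]}w_m\neq O(\log T)$ for every nonempty $\tau_n$-open
set $U$.
\item If $w$ is nonincreasing, then $\Lambda_w$ is almost surely
$\tau_n$-dense in $\Z$ if and only if $\sum_{m\leq T}w_m\neq O(\log T)$.
\end{enumerate}
In both cases, if the condition fails then $\Lambda_w$ is almost surely not
$\tau_n$-dense.
\end{theorem}
\begin{proof}
Sufficiency in (1) is Proposition \ref{suff} with
$\nu(A)=\sum_{m\in A\cap\N}w_m$, and needs no decay of $w$. If the condition
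fails for $U$, apply Proposition \ref{kronw} to $w\mathbf 1_U$. By Lemma
\ref{nowhere}, $\Lambda_w\cap U$ is almost surely nowhere dense.

Let $w$ be nonincreasing. If $\sum_{m\leq T}w_m=O(\log T)$, then
$w_m=O(m^{-1}\log m)$, and the preceding argument applies with $U=\Z$.
Conversely, a nonempty open set $U$ meets every block of $L$ consecutive
integers, for some $L$. Comparing a point of $U$ in each block with the whole
of the next block, we get
\[
\sum_{m\in U\cap[1,T]}w_m\geq\frac1L\sum_{L<m\leq T}w_m.
\]
So Proposition \ref{suff} applies when $\sum_{m\leq T}w_m\neq O(\log T)$.
\end{proof}

\section{Random Bohr-dense sets and Sidon sets}\label{sec:bohr}

In this section $n=1$ and $b_k\to\infty$, and no relation between $b_k$ and
$t_k$ is assumed. We need a measure of the size of a union of intervals that
is finer than $\log T$.

\begin{definition}
A finite set of integers is \emph{quasi-independent} if its subsets have
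pairwise distinct sums. The \emph{additive dimension} $\dim A$ of a bounded
set $A\subseteq\R$ is the largest cardinality of a quasi-independent subset
of $\floor A$. For a sampling scheme and finite sets $F\subseteq J$ we put
\[
\Delta(F)=\dim\bigcup_{j\in F}I_j,\qquad\qquad
\kappa=\sup_F\frac{|F|}{1+\Delta(F)}.
\]
\end{definition}

Recall that $S\subseteq\Z$ is a \emph{Sidon set} if
$\sum|c_s|\leq C\sup_\xi|\sum c_se^{2\pi i\xi s}|$ for some $C$ and all
finitely supported $(c_s)_{s\in S}$. A Kronecker set of integers satisfies
this with $C=\sqrt2$, as one sees by prescribing the phases. Pisier's theorem
\cite{pisi}, see also \cite{grha}, states that $S$ is a Sidon set if and only
if there is $C$ such that
\begin{equation}\label{eq:pisier}
|A|\leq C(1+\dim A)\quad\text{for every finite }A\subseteq S.
\end{equation}
In particular, finite unions of Sidon sets are Sidon sets.

We write $\ent$ for Shannon entropy in base 2. If $X,Y,Z$ are independent
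random variables taking finitely many integer values, then
$\ent(Y)\leq\ent(Y+Z)\leq\ent(Y)+\ent(Z)$, and
\begin{equation}\label{eq:kv}
\ent(Y+Z)-\ent(Y)\geq\ent(X+Y+Z)-\ent(X+Y).
\end{equation}
This inequality goes back to Kaimanovich and Vershik \cite{kv}. Its two sides
are the mutual informations of $Z$ with $Y+Z$ and with $X+Y+Z$.

For $j\in J$, let $a_j$ be the least element and $\beta_j$ the cardinality of
$\floor{I_j}$, so that $b_j\leq\beta_j\leq b_j+2$. For finite $E\subseteq J$,
let $S_E=\sum_{j\in E}\omega_ja_j$, where the $\omega_j$ are independent and
uniform on $\{0,1\}$. The first two lemmas relate dimension to subset sums.
Bounds like the first one are standard.

\begin{lemma}\label{sums}
Let $x_1,\dots,x_r$ be integers, not necessarily distinct, and let
$1\leq m\leq r$ satisfy $\dim\{x_1,\dots,x_r\}\leq m$. Then the sums
$\sum_{i\in P}x_i$, $P\subseteq\{1,\dots,r\}$, take at most $(er/m)^m$ values.
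\end{lemma}
\begin{proof}
Represent each value by the set $P$ of least weight $\sum_{i\in P}2^i$.
Suppose there are more than $\sum_{i\leq m}\binom ri$ representatives. By the
Sauer--Shelah lemma \cite{saue}, there is a set $D$ with $|D|=m+1$ such that
every subset of $D$ is the trace on $D$ of a representative. Since the
dimension is at most $m$, two distinct subsets $P',P''$ of $D$ give the same
sum. Say $P'$ is the heavier one. In a representative with trace $P'$ we could
then replace $P'$ by $P''$, contrary to minimality. Finally,
$\sum_{i\leq m}\binom ri\leq(er/m)^m$.
\end{proof}

\begin{lemma}\label{dimbound}
Let $T\geq1$, and let $E\subseteq J$ be finite with $\beta_j\leq T$ for all
$j\in E$. Then
\[
\Delta(E)\leq32\,\ent(S_E)+2\log_2T+4\leq32|E|+2\log_2T+4.
\]
\end{lemma}
\begin{proof}
Let $D\subseteq\bigcup_{j\in E}\floor{I_j}$ be quasi-independent, with $m$
elements. Assign each of them to one interval $\floor{I_j}$ that contains it,
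and let $m_j$ be the number assigned to $j$. The sum of a uniformly random
subset of $D$ has entropy $m$. It can be written as $\sum_jN_ja_j+Z$, where
the $N_j$ are independent binomial variables with parameters $m_j$ and $1/2$,
and $Z$ takes at most $(m+1)T$ values. As $\log_2(m+1)\leq m/4+2$, we have
$\ent(Z)\leq m/4+2+\log_2T$.

If $m_j>16$, then $\ent(N_j)\leq\log_2(m_j+1)\leq m_j/4$. The terms with
$m_j\leq16$ add up to a sum of 16 variables, each distributed as $S_{E'}$ for
some $E'\subseteq E$, and $\ent(S_{E'})\leq\ent(S_E)$. By subadditivity of
entropy, which does not require independence,
\[
m\leq16\,\ent(S_E)+\frac m4+\frac m4+2+\log_2T.\qedhere
\]
\end{proof}

The next lemma replaces the rounding of coefficients used in Proposition
\ref{suff}.

\begin{lemma}\label{net}
Given $R,\vep,\delta>0$, there is $C$ with the following property. For every
finite nonempty $F\subseteq J$, the interval $[-R,R]$ can be partitioned into
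at most $e^{C(1+\Delta(F))}$ sets such that any $\xi,\xi'$ in the same set
satisfy
\[
\sup_{x\in I_j}\|(\xi-\xi')x\|\leq\vep
\]
for all but at most $\delta|F|$ indices $j\in F$.
\end{lemma}
\begin{proof}
Let $m=1+\Delta(F)$, and let $\mu$ be the average over $j\in F$ of the uniform
probability measures on the sets $\floor{I_j}$. The function
\[
\rho(\zeta)=\Bigl(\int\sin^2(\pi\zeta x)\,d\mu(x)\Bigr)^{1/2}
\]
is even, subadditive and 1-periodic. Put $\sigma=\vep\sqrt\delta/32$, fix
$q\in\N$ with $e^{\sigma^2q}\geq2eq$, and let $r=qm$.

For $x_1,\dots,x_r$ in the support of $\mu$, the integral
$\int_0^1\prod_i\cos^2(\pi\zeta x_i)\,d\zeta$ is the probability that two
independent random subset sums of these numbers coincide. By Lemma \ref{sums}
and the Cauchy--Schwarz inequality, it is at least $(eq)^{-m}$. Averaging with
respect to $\mu^r$ gives $\int_0^1(1-\rho^2)^r\,d\zeta\geq(eq)^{-m}$. Hence
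the set $\{\rho\leq\sigma\}\subseteq\R/\Z$ has measure at least
\[
(eq)^{-m}-e^{-\sigma^2qm}\geq\tfrac12(eq)^{-m}.
\]
Consider the pseudometric $\rho(\xi-\xi')$ on $\R/\Z$. A maximal set of points
at mutual distances greater than $2\sigma$ has at most $2(eq)^m$ elements. So
$\R/\Z$ splits into that many sets of diameter at most $4\sigma$. Lift this
partition to $[-R,R]$, and refine it by a partition into intervals of length
at most $\vep/4$. The number of resulting sets is at most $e^{Cm}$.

Let $\zeta$ be the difference of two points in one of these sets. Since
$\|y\|\leq|\sin\pi y|$,
\[
\mu\{x\colon\|\zeta x\|>\vep/4\}\leq\frac{16(4\sigma)^2}{\vep^2}=\frac\delta4.
\]
So, for all but at most $\delta|F|$ indices $j$, the set
$A=\{z\in\floor{I_j}\colon\|\zeta z\|\leq\vep/4\}$ has more than $3\beta_j/4$
elements. Fix such a $j$, and let $x\in I_j$. There is $z_1\in A$ such that
$h=\floor x-z_1$ satisfies $|h|<\beta_j/4$. The sets $A$ and $A+h$ lie in a
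block of fewer than $5\beta_j/4$ integers, so they intersect. Thus
$\floor x=z_1+z_2-z_3$ with $z_1,z_2,z_3\in A$, and
$\|\zeta x\|\leq3\vep/4+|\zeta|\leq\vep$.
\end{proof}

\begin{theorem}\label{dense}
If $b_k\to\infty$ and $\kappa=\infty$, then almost surely $\Lambda$ is
Bohr-dense in $G$ and $\floor\Lambda$ is not a Sidon set.
\end{theorem}
\begin{proof}
Observe that $|F|/(1+\Delta(F))$ remains unbounded when $F$ is required to
avoid a given finite subset of $J$.

\textbf{Step 1}: \emph{Density.}
Fix $d,R,L\in\N$ and a rational $\vep>0$. Let $\mathcal P$ be the set of
tuples $\bp(x)=x\xi+\theta$, with $\xi\in[-R,R]^d$ and $\theta\in[0,1]^d$,
such that $B(\bp,\vep)$ meets every interval of measure at least $L$. By Lemma
\ref{rec}(1), every nonempty Bohr-open set contains $B(\bp,4\vep)$ for some
choice of these countably many parameters and some $\bp\in\mathcal P$. So it
suffices to show that, almost surely, $\Lambda$ meets $B(\bp,4\vep)$ for all
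$\bp\in\mathcal P$.

Let $c=c(1,d,\vep)$ be given by Lemma \ref{rec}(2), and let $F$ be a finite
nonempty set of indices with $b_j\geq L$. Apply Lemma \ref{net}, with
$\delta=c/(4d)$, to each coordinate of $\xi$, and cut $[0,1]^d$ into cubes of
side at most $\vep$. This partitions $\mathcal P$ into at most
$e^{C(1+\Delta(F))}$ classes, with $C$ independent of $F$. If $\bp$ and $\bq$
are in the same class, then $\|\bp-\bq\|\leq2\vep$ on $I_j$ for all but at
most $c|F|/4$ indices $j\in F$.

Choose one $\bq$ in each class. For $j\in F$ we have
$\P(X_j\in B(\bq,2\vep))\geq c$. By Hoeffding's inequality, outside an event
of probability at most
\[
\exp\bigl(C(1+\Delta(F))-c^2|F|/2\bigr),
\]
each chosen $\bq$ has $X_j\in B(\bq,2\vep)$ for at least $c|F|/2$ indices
$j\in F$. For every $\bp$ in the class of $\bq$, one of these indices is not
exceptional, and then $X_j\in B(\bp,4\vep)$. The displayed probability can be
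made arbitrarily small by the choice of $F$.

\textbf{Step 2}: \emph{Failure of the Sidon property.}
Fix $C\in\N$, and call a set of integers \emph{thin} if it satisfies
\eqref{eq:pisier} with this constant. By Lemma \ref{dimbound}, a thin set has
at most $C(37+2\log_2\beta_j)$ points in $\floor{I_j}$. This is at most
$b_j/2$ for all but finitely many $j$. Take $F$ avoiding the exceptions, with
$|F|>4C(1+\Delta(F))$, and reveal the integers $\floor{X_j}$, $j\in F$, one at
a time. Call a step a success if it produces a new integer, or if the set
revealed before it is not thin. Each step is a success with conditional
probability at least $1/2$. Thus, with probability at least $1-e^{-|F|/8}$,
there are at least $|F|/4$ successes, and in that case $\floor\Lambda$ is not
thin. Since $|F|$ can be arbitrarily large and $C$ is arbitrary, Pisier's
theorem concludes the proof.
\end{proof}

\begin{theorem}\label{lengths}
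Suppose that $b_k\to\infty$ and $\ell_k\to\infty$. If \eqref{eq:b} holds, then
$\Lambda$ is almost surely Bohr-dense in $G$. Otherwise $\Lambda$ is almost
surely nowhere dense in the Bohr topology.
\end{theorem}
\begin{proof}
Let $F_T=\{j\in J\colon b_j\leq T\}$, and let $r(T)$ be the number of $k$ with
$b_k\leq T$. Then $|F_T|$ is the sum in \eqref{eq:b}, and $r(T)=o(|F_T|)$
because $\ell_k\to\infty$. Lemma \ref{dimbound}, applied to a set with one
index for each interval, gives
\[
\Delta(F_T)\leq32r(T)+2\log_2(T+2)+4.
\]
So \eqref{eq:b} implies $\kappa=\infty$, and Theorem \ref{dense} applies. If
\eqref{eq:b} fails, note that $Q(X_j)\leq1/b_j$, and use Proposition
\ref{kron} with $s_j=b_j$, followed by Lemma \ref{nowhere}.
\end{proof}

We now study the case $\kappa<\infty$. The plan is to split $J$ into two
parts. One is sparse enough for Proposition \ref{kron}, and the other gives a
Sidon set however its points are chosen.

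\begin{theorem}\label{sidon}
If $b_k\to\infty$ and $\kappa<\infty$, then $\floor\Lambda$ is almost surely a
Sidon set.
\end{theorem}
\begin{proof}
For $i\geq0$, let $T_i=2^{2^i}$ and $P_i=\{j\in J\colon\beta_j\leq T_i\}$.
These sets are finite and exhaust $J$. With $A=32\kappa$, Lemma \ref{dimbound}
gives
\begin{equation}\label{eq:A}
|E|\leq A\bigl(\ent(S_E)+2^i\bigr)\quad\text{for all }E\subseteq P_i.
\end{equation}
Put $\alpha=1/(2A)$. Let $V_i$ be uniform on $\{0,\dots,T_i^2-1\}$ and
independent of the $\omega_j$'s, and define $h_i(E)=\ent(V_i+S_E)$. Then
$\ent(S_E)\leq h_i(E)\leq\ent(S_E)+2^{i+1}$.

\textbf{Step 1}: \emph{Splitting the indices.}
Starting from $E_{-1}=\emptyset$, choose $E_i$ so as to maximize
$\alpha|E|-h_i(E)$ over the sets $E$ with $E_{i-1}\subseteq E\subseteq P_i$.
By maximality,
\begin{equation}\label{eq:max}
h_i(E_i\cup F)-h_i(E_i)\geq\alpha|F|\quad\text{for all }
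F\subseteq P_i\setminus E_i.
\end{equation}
Comparison with $E_{i-1}$ gives
\[
\alpha|E_i|-\ent(S_{E_i})\geq\alpha|E_{i-1}|-\ent(S_{E_{i-1}})-2^{i+1}.
\]
By induction $\ent(S_{E_i})\leq\alpha|E_i|+2^{i+2}$, and then \eqref{eq:A}
yields
\begin{equation}\label{eq:size}
|E_i|\leq10A\,2^i.
\end{equation}
Fix $i_0$ such that $3\sqrt{(10A2^i+1)/T_i}\leq\alpha/4$ for all $i>i_0$, and
put
\[
J_1=P_{i_0}\cup\bigcup_{i>i_0}(E_i\setminus P_{i-1}),\qquad J_2=J\setminus J_1.
\]
Since $J_1\cap P_i\subseteq P_{i_0}\cup E_i$, it follows from \eqref{eq:size}
that $|\{j\in J_1\colon\beta_j\leq T\}|=O(\log T)$. Moreover
$Q(\floor{X_j})\leq1/b_j=O(1/\beta_j)$. By Proposition \ref{kron}, the family
$(\floor{X_j})_{j\in J_1}$ is almost surely piecewise Kronecker, and so its
terms form a Sidon set.

\textbf{Step 2}: \emph{A perturbation estimate.}
Let $Z,Z'$ take finitely many integer values, and let $V$ be uniform on
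$\{0,\dots,M-1\}$ and independent of $(Z,Z')$. We claim that
\begin{equation}\label{eq:pert}
|Z-Z'|\leq sM\quad\text{implies}\quad|\ent(V+Z)-\ent(V+Z')|\leq3\sqrt s.
\end{equation}
Write $V+Z-Z'=V'+MR$ with $R\in\Z$ and $0\leq V'<M$. Then $V'$ is again
uniform and independent of $(Z,Z')$, so $V'+Z'$ has the distribution of
$V+Z'$. As $V+Z=V'+Z'+MR$, the two entropies differ by at most $\ent(R)$. We
have $|R|\leq\lceil s\rceil$ and $p:=\P(R\neq0)\leq s$. If $s\leq1$, the usual
bound $2\sqrt{p(1-p)}$ for the binary entropy gives
$\ent(R)\leq2\sqrt p+p\leq3\sqrt s$. If $s>1$, then
$\ent(R)\leq\log_2(2s+3)\leq3\sqrt s$.

\textbf{Step 3}: \emph{Every choice of $x_j\in\floor{I_j}$, $j\in J_2$, gives a
Sidon set.}
Write $S'_E=\sum_{j\in E}\omega_jx_j$. Let $F\subseteq J_2$ be finite and
nonempty, and take $r$ with $F\subseteq P_r$. If $i$ is the first index with
$j\in P_i$, where $j\in F$, then $i>i_0$ and $j\notin E_i$. We may therefore
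assign to each $j\in F$ the largest $i\leq r$ for which $j\notin E_i$. This
partitions $F$ into sets $F_i$, $i_0<i\leq r$, with
\[
F_i\subseteq P_i\setminus E_i\qquad\text{and}\qquad
F_{<i}:=\bigcup_{i'<i}F_{i'}\subseteq E_i.
\]
Put $F_{\leq i}=F_{<i}\cup F_i$, and suppose that $F_i\neq\emptyset$. For
$E\subseteq F_{\leq i}$, inequality \eqref{eq:size} gives
$|S'_E-S_E|\leq(10A2^i+1)|F_i|T_i$. By \eqref{eq:pert} and the choice of
$i_0$,
\[
|\ent(V_i+S'_E)-h_i(E)|\leq\frac\alpha4|F_i|.
\]
Using in turn \eqref{eq:kv}, this estimate, \eqref{eq:kv} again and
\eqref{eq:max}, we obtain
\begin{align*}
\ent(S'_{F_{\leq i}})-\ent(S'_{F_{<i}})
&\geq\ent(V_i+S'_{F_{\leq i}})-\ent(V_i+S'_{F_{<i}})\\
&\geq h_i(F_{\leq i})-h_i(F_{<i})-\frac\alpha2|F_i|\\
&\geq h_i(E_i\cup F_i)-h_i(E_i)-\frac\alpha2|F_i|\ \geq\ \frac\alpha2|F_i|.
\end{align*}
Summing over $i$ gives $\ent(S'_F)\geq\alpha|F|/2$. In particular
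$m=\dim\{x_j\colon j\in F\}$ is positive, and Lemma \ref{sums} shows that
$2^{\alpha|F|/2}\leq(e|F|/m)^m$. This forces $m\geq\delta|F|$, with $\delta>0$
depending only on $\alpha$. By Pisier's theorem, $\{x_j\colon j\in J_2\}$ is a
Sidon set.

Steps 1 and 3 exhibit $\floor\Lambda$, almost surely, as a union of two Sidon
sets.
\end{proof}

It is natural to expect that $\kappa=\infty$ is always necessary for Bohr
density. The following theorem shows what is needed to prove this in $\Z$. The
extraction of finite sets by compactness in its proof is a familiar device,
see \cite{rams,grie}.

\begin{theorem}\label{equiv}
The following statements are equivalent.
\begin{enumerate}
\item No Sidon subset of $\Z$ is Bohr-dense.
\item For every sampling scheme in $\Z$ with $b_k\to\infty$, the random set
$\Lambda$ is almost surely Bohr-dense if and only if $\kappa=\infty$.
\end{enumerate}
\end{theorem}
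\begin{proof}
That (1) implies (2) follows from Theorems \ref{dense} and \ref{sidon}.

Suppose that $S$ is a Bohr-dense Sidon set. Say that $A\subseteq\Z$ is
\emph{$(m,d,\vep)$-recurrent} if for every $\xi\in(\R/\Z)^d$ there is $s\in A$
with $\|(s-m)\xi\|<\vep$. The set $S$ remains dense when finitely many points
are removed. By compactness of the tori, there are pairwise disjoint finite
sets $A_i\subseteq S$, $i\in\N$, such that $A_i$ is $(m,i^2,1/i)$-recurrent
for all integers $|m|\leq i$.

For each $i$ and each $s\in A_i$, choose one random point $X_s$ in
$\{s,\dots,s+i-1\}$. The lengths in this scheme tend to infinity, and
$\kappa<\infty$ by \eqref{eq:pisier} applied to the left endpoints.

Fix $m$ and $i\geq\max(1,|m|)$. One of the $i$ sets
$A_{i,u}=\{s\in A_i\colon X_s=s+u\}$, $0\leq u<i$, must be
$(m,i,1/i)$-recurrent. Otherwise, concatenating $i$ vectors that witness the
failures would contradict the choice of $A_i$. These sets have the same
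distribution, so $A_{i,0}$ is $(m,i,1/i)$-recurrent with probability at least
$1/i$. These events are independent for different $i$, hence almost surely
infinitely many of them occur. Since $A_{i,0}\subseteq\Lambda$, the integer
$m$ then lies in the Bohr closure of $\Lambda$. Thus $\Lambda$ is almost
surely Bohr-dense, and (2) fails.
\end{proof}

\section{Sets of uniqueness with special properties}

We close with two applications. Recall that $E\subseteq G$ is a \emph{t-set}
if $E\cap(E+g)$ is bounded for every $g\neq0$. The Bohr-dense t-sets of
\cite[Theorem 5.5]{fgg} have $\ell_k=k$ points in
$I_k=[(k!)^4,2(k!)^4]$. Here $\ell_k=o(\log t_k)$, so their density does not
follow from the condition $\ell_k\neq O(\log t_k)$. Our criterion confirms it,
and shows that far fewer points suffice.

\begin{theorem}
Let $I_k=[(k!)^4,2(k!)^4]\cap G$, $1\leq\ell_k\leq k$ and $n\in\N$. Then
$\Lambda$ is almost surely a t-set. It is almost surely a set of uniqueness
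for $\apn(G)$ if $\ell_1+\dots+\ell_k\neq O(k\log k)$, and almost surely not
one otherwise.
\end{theorem}
\begin{proof}
The probability that two of the points chosen in $I_k$ lie within distance $k$
is at most $k^2(2k+1)/(k!)^4$, which is summable. The distances between
consecutive intervals tend to infinity. So, almost surely, the gaps of
$\Lambda$ tend to infinity, and $\Lambda$ is a t-set. The intervals are
$n$-admissible and $\log t_k\sim4k\log k$, so the rest is Corollary
\ref{cor:main}.
\end{proof}

For these intervals, then, $\ell_k/\log k\to\infty$ is enough, while
$\ell_k=O(\log k)$ is not. Finally, the difference between \eqref{eq:t} and
\eqref{eq:b} separates almost periodic functions from quadratic chirps.

\begin{theorem}
Choose $k$ random points in each interval $I_k=[z_k,z_k+k]\subseteq\R$. For
every sequence $(z_k)$, the set $\Lambda$ is almost surely Bohr-dense. If
$z_k\geq2^{k^2}$ for all $k$, then it is almost surely not a set of uniqueness
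for $\ap_{\mathfrak C_2}(\R)$.
\end{theorem}
\begin{proof}
The sum in \eqref{eq:b} is asymptotic to $T^2/2$, so Theorem \ref{lengths}
gives the first assertion. If $z_k\geq2^{k^2}$, then $t_k\leq T$ implies
$k\leq\sqrt{\log_2T}$. The sum in \eqref{eq:t} is therefore at most
$\log_2T$, and Corollary \ref{cor:main} gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bour} J. Bourgain, \emph{On the maximal ergodic theorem for certain
subsets of the integers}, Israel J. Math. \textbf{61} (1988), 39--72.

\bibitem{carl} E. Carlen and R. Vilela Mendes, \emph{Random sampling in chirp
space}, arXiv:math/0611608.

\bibitem{coll} P. Collet, \emph{Sampling almost periodic functions with random
probes of finite density}, arXiv:comp-gas/9506001.

\bibitem{fgg} S. Ferri, J. Galindo and C. G\'omez, \emph{Sampling almost
periodic and related functions}, arXiv:1801.02564.

\bibitem{furs} H. Furstenberg, \emph{Recurrence in Ergodic Theory and
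Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{grha} C. C. Graham and K. E. Hare, \emph{Interpolation and Sidon Sets
for Compact Groups}, CMS Books in Mathematics, Springer, 2013.

\bibitem{grie} J. T. Griesmer, \emph{Separating Bohr denseness from measurable
recurrence}, arXiv:2002.06994.

\bibitem{kk1} J.-P. Kahane and Y. Katznelson, \emph{Entiers al\'eatoires,
ensembles de Sidon, densit\'e dans le groupe de Bohr et ensembles
d'analyticit\'e}, arXiv:0705.4261.

\bibitem{kk2} J.-P. Kahane and Y. Katznelson, \emph{Entiers al\'eatoires et
analyse harmonique}, J. Anal. Math. \textbf{105} (2008), 363--378.

\bibitem{kv} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on
discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983),
457--490.

\bibitem{katz} Y. Katznelson, \emph{Sequences of integers dense in the Bohr
group}, Proc. Roy. Inst. Tech. (Stockholm), 1973, 79--86.

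\bibitem{lqr} D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, \emph{Some
new thin sets of integers in harmonic analysis}, J. Anal. Math. \textbf{86}
(2002), 105--138; arXiv:0912.4214.

\bibitem{pisi} G. Pisier, \emph{Arithmetic characterizations of Sidon sets},
Bull. Amer. Math. Soc. (N.S.) \textbf{8} (1983), 87--89.

\bibitem{rams} L. T. Ramsey, \emph{Bohr cluster points of Sidon sets}, Colloq.
Math. \textbf{68} (1995), 285--290.

\bibitem{saue} N. Sauer, \emph{On the density of families of sets}, J. Combin.
Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{ygkb} H. Yi, K. Gill, R. Kim and B. Bu, \emph{Barely lonely runners:
four to seven speeds and short odd relations}, arXiv:2610.40694.

\end{thebibliography}

\end{document}
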